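\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym, amsfonts}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\eps}{\varepsilon}
\title{On Robin's inequality for 5-free integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Choie, Lichiardopol, Moree and Sol\'e proved that every 5-free integer
$n>5040$ satisfies Robin's inequality $\sigma(n)<e^{\gamma}n\log\log n$, and deduced that the
Riemann Hypothesis (RH) is equivalent to this inequality holding for all multiples of
fifth powers of primes. We give a short elementary proof. Its one input on the distribution
of primes is the identity $\sum_{d|m}\Lambda(d)=\log m$. It uses neither the bounds of Rosser and
Schoenfeld nor a computer search. The numerical work involves only the primes up to $59$ and
can be done on a pocket calculator.
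\end{abstract}

\section{Introduction}
Write $\sigma(n)$ for the sum of the divisors of $n$ and $\gamma=0.57721\cdots$ for Euler's
constant. We denote by $\cal R$ the set of integers $n\ge 3$ for which {\it Robin's inequality}
$\sigma(n)<e^{\gamma}n\log\log n$ holds. In logarithmic form it reads
$$\log\frac{\sigma(n)}{n}<R(\log n),\qquad\text{where}\quad R(x)=\gamma+\log\log x .$$
Robin \cite{R}, sharpening a result of Ramanujan \cite{Ra}, showed that RH is true if and only if
$\cal R$ contains every integer $n>5040$. Choie, Lichiardopol, Moree and Sol\'e
\cite{CLMS} showed unconditionally that $\cal R$ contains every $n>5040$ that is 5-free,
that is, not divisible by the fifth power of a prime. We prove this in a slightly stronger form.

\begin{Thm}
\label{five}
If $n>5040$ is divisible by neither $2^5$ nor $3^5$, then $n$ is in $\cal R$.
In particular, every {\rm 5}-free integer $n>5040$ is in $\cal R$.
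\end{Thm}
With Robin's criterion this gives the main theorem of \cite{CLMS}.
\begin{Thm}
\label{crit}
RH is true if and only if every positive integer divisible by the fifth power of a prime is in $\cal R$.
\end{Thm}

The proof in \cite{CLMS} starts from the bound of Rosser and Schoenfeld \cite{RS} for
$\prod_{p\le x}p/(p-1)$, which depends on information about zeros of the zeta function. It goes on
to study a least counterexample, lowers its largest prime factor by an iteration, and ends with a
machine check of 12649 integers. Later work replaced 5-free by 7-free \cite{SP},
11-free \cite{BT}, 20-free \cite{MP} and 21-free \cite{Ax}. Hertlein \cite{H} showed that it is
enough to restrict the exponent of one small prime. The shortest arguments we know are those of
Sol\'e and Planat \cite{SP} and of Assani, Chester and Paschal \cite{ACP}. Each combines
an explicit estimate of Rosser--Schoenfeld type with a machine verification of Robin's inequality
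up to $10^{10^{10}}$ or beyond \cite{B,MP}.

We do not reach these larger exponents. The point here is that the exponent 5 requires neither
ingredient, nor even Mertens' theorems. For $\log n\le 92$ we bound $\log(\sigma(n)/n)$ by three
linear functions of $\log n$. For $\log n\ge 92$ we bound it by a smoothed sum over prime powers,
which a one-sided argument in the manner of Chebyshev estimates well enough. Theorem \ref{five} is
proved from scratch, and Robin's criterion is quoted only for Theorem \ref{crit}.

Throughout, $p$ is a prime, $q=p^j$ with $j\ge 1$ is a prime power, and $\Lambda(q)=\log p$. Thus
$\sum_{q|m}\Lambda(q)=\log m$. We call an integer {\it admissible} if it is divisible by neither
$2^5$ nor $3^5$. Decimal approximations in the tables, and those followed by dots, are truncated.

\section{Proof of Theorem \ref{five} for $\log n\le 92$}
For $\eps>0$ and $q=p^j$ put
$$\lambda(q)=\frac{1}{\log p}\log\Bigl(1+\frac{1}{p+p^2+\cdots+p^j}\Bigr),\qquad
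w_\eps(q)=(\lambda(q)-\eps)\log p .$$
Both $\lambda(p^j)$ and $w_\eps(p^j)$ decrease when $p$ or $j$ increases. Passing from $p^{j-1}$ to
$p^j$ multiplies $\sigma(n)/n$ by $1+1/(p+\cdots+p^j)$, and so
\begin{equation}
\label{basic}
\log\frac{\sigma(n)}{n}-\eps\log n=\sum_{q|n}w_\eps(q).
\end{equation}
The sum is largest when it contains exactly the positive terms. This is how Ramanujan
\cite{Ra} and Alaoglu and Erd\H os \cite{AE} constructed the colossally abundant numbers.
We need the following values.
\begin{center}
\small
\begin{tabular}{c|ccccccccc}
$q$ & 5 & 8 & 9 & 7 & 16 & 11 & 13 & 27 & 25\\
$\lambda(q)$ & .1132 & .0995 & .0728 & .0686 & .0473 & .0362 & .0288 & .0230 & .0203\\ \hline
$q$ & 23 & 29 & 49 & 81 & 53 & 59 & 125 & 121 & \\
$\lambda(q)$ & .0135 & .0100 & .0090 & .0075 & .0047 & .0041 & .0039 & .0031 &
\end{tabular}
\end{center}

\begin{Lem}
\label{lines}
If $n$ is admissible and $x=\log n$, then $\log(\sigma(n)/n)$ is less than each of
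\begin{align*}
\ell_1(x)&=1.0825+0.032x,\\
\ell_2(x)&=1.3813+0.0133x,\\
\ell_3(x)&=1.6888+0.0043x.
\end{align*}
If moreover $2520\nmid n$, then it is less than $\ell_1(x)-0.0448$.
\end{Lem}
{\it Proof}. Consider the following three pairs $(\eps,N)$.
\begin{center}
\small
\begin{tabular}{l|l|c|c}
$\eps$ & $N$ & $\log N$ & $\log(\sigma(N)/N)$\\ \hline
0.032 & $2^4\cdot 3^2\cdot 5\cdot 7\cdot 11$ & 10.92305 & 1.43198\\
0.0133 & $2^4\cdot 3^3\cdot 5^2\cdot\prod_{7\le p\le 23}p$ & 25.10920 & 1.71521\\
0.0043 & $2^4\cdot 3^4\cdot 5^2\cdot 7^2\cdot\prod_{11\le p\le 53}p$ & 53.86113 & 1.92036
\end{tabular}
\end{center}
In each row, an admissible $q$ has $w_\eps(q)>0$ exactly when $q|N$. By the monotonicity of $\lambda$
this follows from the inequalities
\begin{align*}
\lambda(16),\lambda(9),\lambda(11)&>0.032>\lambda(13),\lambda(25),\lambda(27),\\
\lambda(16),\lambda(27),\lambda(25),\lambda(23)&>0.0133>\lambda(29),\lambda(49),\lambda(81),\lambda(125),\\
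\lambda(16),\lambda(81),\lambda(49),\lambda(53)&>0.0043>\lambda(59),\lambda(121),\lambda(125).
\end{align*}
Hence (\ref{basic}) is at most $\log(\sigma(N)/N)-\eps\log N$, which gives the three bounds.
If $2520\nmid n$, then one of $q=5,7,8,9$ is missing from the sum (\ref{basic}), and each of these has
$w_{0.032}(q)>0.0448$. \qed\\

\noindent {\it Proof of Theorem} \ref{five} {\it for} $x=\log n\le 92$. We distinguish two cases.\\
{\bf Case 1}: $9.4\le x\le 92$.\\
The function $R$ is concave, so a line that is below $R$ at both ends of an interval is below it
on the whole interval (compare \cite[Proposition 1]{R}). The assertion therefore follows from
Lemma \ref{lines} and this table.
\begin{center}
\small
\begin{tabular}{c|c|cc|cc}
$i$ & $[a,b]$ & $\ell_i(a)$ & $R(a)$ & $\ell_i(b)$ & $R(b)$\\ \hline
1 & $[9.4,16]$ & 1.3833 & 1.3840 & 1.5945 & 1.5969\\
2 & $[16,34]$ & 1.5941 & 1.5969 & 1.8335 & 1.8374\\
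3 & $[34,92]$ & 1.8350 & 1.8374 & 2.0844 & 2.0861
\end{tabular}
\end{center}
{\bf Case 2}: $x<9.4$.\\
Here $5040<n<12100$ and $R(x)>R(8.52)>1.339$. If $2520\nmid n$, then Lemma \ref{lines} gives
$\log(\sigma(n)/n)<\ell_1(9.4)-0.0448=1.3385$. Otherwise $n=7560$, since $10080$ is not admissible,
and $\log(\sigma(n)/n)=\log(80/21)=1.3375\cdots$. \qed

\section{On two sums over prime powers}
Put $c=2.01$ and
$$U(y)=\sum_{q\le y}\Lambda(q)\Bigl(\frac1q-\frac1y\Bigr),\qquad
\Phi(y)=\sum_{q\le y}\Lambda(q)\Bigl(\frac1{q\log q}-\frac1{y\log y}\Bigr).$$
We need an upper bound for $\Phi$, and derive it from one for $U$.

\begin{Lem}
\label{cheb}
For $y\ge e^4$ we have $U(y)\le V(y):=\log y-3/2+c/y$.
\end{Lem}
{\it Proof}. For $t\ge 1$ and $k=\lfloor t\rfloor$,
\begin{equation}
\label{kernel}
2\sum_{i\le t}\Bigl(1-\frac it\Bigr)=2k-\frac{k(k+1)}{t}=t-1+\frac{(t-k)(k+1-t)}{t}\ge t-1 .
\end{equation}
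Take $t=y/q$, multiply by $\Lambda(q)$ and sum over $q\le y$. Collecting the terms with $iq=m$, we get
$$yU(y)\le 2\sum_{q\le y}\Lambda(q)\sum_{i\le y/q}\Bigl(1-\frac{iq}{y}\Bigr)=2\sum_{m\le y}g(m),
\qquad g(t)=\Bigl(1-\frac ty\Bigr)\log t .$$
The function $g$ is concave on $[1,y]$ and vanishes at both ends. Write $y=M+\theta$ with
$M=\lfloor y\rfloor$. The trapezoidal rule with nodes $1,2,\ldots,M,y$ gives
$$\int_1^y g(t)\,dt\ge\sum_{m\le y}g(m)-\frac{1-\theta}{2}\,g(M).$$
Now $(1-\theta)g(M)=\theta(1-\theta)(\log M)/y\le(\log y)/(4y)$. On evaluating the integral we obtain
$$yU(y)\le y\log y-\frac{3y}{2}+2+\frac{\log y-2}{4y}.$$
The last term decreases for $y\ge e^4$, and at $y=e^4$ it is less than $0.01$. \qed

\begin{Lem}
\label{mert}
For $y\ge e^4$ we have $\Phi(y)<W(y)+0.6016$, where
$$W(y)=\log\log y-\frac{1}{\log y}+\frac{c}{y\log y}.$$
\end{Lem}
{\it Proof}. Put $\psi(y)=\sum_{q\le y}\Lambda(q)$ and $v(y)=1/\log y+1/\log^2y$. The functions $U$ and
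$\Phi$ are continuous, because each new term is zero when it enters the sum. Between consecutive prime powers,
$$U'=\psi/y^2,\qquad \Phi'=vU',\qquad W'=vV'.$$
Hence the continuous function
$$H=\Phi-W+v\,(V-U)$$
satisfies $H'=v'(V-U)$ there. Since $v'<0$, Lemma \ref{cheb} shows that
$\Phi(y)-W(y)\le H(y)\le H(e^4)$ for $y\ge e^4$.

It remains to evaluate $H(e^4)$. The prime powers below $e^4=54.59\cdots$ are the sixteen primes up to $53$
and $4,8,9,16,25,27,32,49$. Summing over them, we find $\psi(e^4)=53.45567\cdots$ and
$$S_0=\sum\frac{\Lambda(q)}{q\log q}=1.96716\cdots,\qquad S_1=\sum\frac{\Lambda(q)}{q}=3.43701\cdots.$$
As $v(e^4)=5/16$, this gives
$$H(e^4)=S_0-\frac{5}{16}S_1+\frac{\psi(e^4)+c}{16e^4}+\frac{33}{32}-\log 4=0.60154\cdots,$$
as required. \qed

\section{Proof of Theorem \ref{five} for $\log n\ge 92$}
The link between $\sigma$ and $\Phi$ is the next lemma.
\begin{Lem}
\label{link}
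For every $m\ge 1$ we have
$$\log\frac{\sigma(m)}{m}\le\sum_{q|m}\frac{\Lambda(q)}{q\log q}.$$
\end{Lem}
{\it Proof}. Both sides are additive, so we may take $m=p^a$. With $z=1/p$ the claim is that
$$1+z+\cdots+z^a\le\exp(z+z^2/2+\cdots+z^a/a).$$
The power series of the right side has nonnegative coefficients, and up to the term $z^a$ it
agrees with that of $\exp(-\log(1-z))=1/(1-z)$. \qed\\

\noindent {\it Proof of Theorem} \ref{five} {\it for} $x=\log n\ge 92$. Put
$$\eps=\frac{1}{x\log x}<\frac1{416},\qquad u(q)=\Lambda(q)\Bigl(\frac{1}{q\log q}-\eps\Bigr).$$
Since $u(q)>0$ exactly when $q<x$, we have
\begin{equation}
\label{any}
\sum_{q|k}u(q)\le\Phi(x)\qquad\text{for every integer }k\ge 1.
\end{equation}
Write $n=2^a3^bm$ with $a,b\le 4$ and $m$ coprime to $6$. By (\ref{basic}) and Lemma \ref{link},
\begin{equation}
\label{big}
\sum_{q|m}w_\eps(q)\le\sum_{q|m}u(q).
\end{equation}
For the primes $2$ and $3$ we can do better. As $\eps<\lambda(81)<\lambda(16)$, we have $w_\eps(q)>0$
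for all $q|2^43^4$. Therefore
\begin{equation}
\label{small}
\sum_{q|2^a3^b}w_\eps(q)\le\sum_{q|2^43^4}w_\eps(q)=\sum_{q|2^63^4}u(q)-\delta+\eps\log 4,
\end{equation}
where, by (\ref{basic}),
$$\delta=\sum_{j=1}^6\frac1{j2^j}+\sum_{j=1}^4\frac1{j3^j}-\log\Bigl(\frac{31}{16}\cdot\frac{121}{81}\Bigr)
=0.03272\cdots.$$
Add (\ref{big}) and (\ref{small}), and apply (\ref{any}) with $k=2^63^4m$. Since $\eps\log n=1/\log x$,
we obtain from (\ref{basic}) and Lemma \ref{mert} that
\begin{align*}
\log\frac{\sigma(n)}{n}&\le\frac1{\log x}+\Phi(x)-\delta+\eps\log 4\\
&<\log\log x+0.6016-0.0327+(c+\log 4)\eps .
\end{align*}
Here $(c+\log 4)\eps<3.4/416<0.0082$. So $\log(\sigma(n)/n)<\log\log x+0.5771<R(x)$. \qed\\

\noindent {\tt Remark}. The following is not needed for the proof, but explains why it succeeds.
The Prime Number Theorem gives $U(y)=\log y-1-\gamma+o(1)$, so Lemma \ref{cheb} overshoots by only
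$\gamma-1/2=0.077\cdots$. In Lemma \ref{mert} this loss is multiplied by $v(e^4)=5/16$ and becomes about
$0.024$. That is less than the saving $\delta$ which comes from excluding $2^5$ and $3^5$.

\section{Proof of Theorem \ref{crit}}
Theorem \ref{crit} has no exceptional range, so one more finite statement is required.
It is read off in \cite{CLMS} from the list of all exceptions up to $5040$. A fourth line gives it directly.
\begin{Lem}
\label{tiny}
If $n\le 5040$ is divisible by the fifth power of a prime $p$, then $n$ is in $\cal R$.
\end{Lem}
{\it Proof}. Take $\eps=0.08$. Since $\lambda(5),\lambda(8)>\eps>\lambda(7),\lambda(9),\lambda(16)$, we have
$w_\eps(q)>0$ exactly when $q|120$. The sum (\ref{basic}) contains the terms $w_\eps(p^4)\le w_\eps(16)$ and
$w_\eps(p^5)\le w_\eps(32)$, so it is at most
$$\sum_{q|480}w_\eps(q)=\log 3.15-0.08\log 480<0.6536 .$$
At $x=5.07$ and $x=8.6$ the line $0.6536+0.08x$ takes the values $1.0592$ and $1.3416$, while $R$ takes the
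values $1.0617\cdots$ and $1.3435\cdots$. By concavity this settles $160\le n\le 5040$.
For $n=32,64,128$ we have $\sigma(n)/n<2<e^{\gamma}\log\log 32$. The only other case is $n=96$, where
$\sigma(n)/n=21/8<2.7<e^{\gamma}\log\log 96$. \qed\\

\noindent {\it Proof of Theorem} \ref{crit}. If RH holds, then $\cal R$ contains all $n>5040$ by Robin's
criterion, and it contains the smaller multiples of fifth powers of primes by Lemma \ref{tiny}. Conversely,
suppose that $\cal R$ contains all multiples of fifth powers of primes. By Theorem \ref{five} it then
contains all $n>5040$, and Robin's criterion gives RH. \qed

\section{Acknowledgement}
The two theorems are those of \cite{CLMS}, and the stronger form of Theorem \ref{five} is contained in
\cite{H}. Only the proof is offered as new. Maximizing $\sigma(n)/n^{1+\eps}$ goes back to \cite{Ra,AE}, and its
combination with concavity to \cite{R}. The idea that small primes alone provide enough saving is taken
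from \cite{H}. Lemma \ref{cheb} is a smoothed form of Chebyshev's argument with $\log\lfloor y\rfloor!$, and the
remainder $\{t\}(1-\{t\})/t$ in (\ref{kernel}) also occurs in Balazard's work \cite{Ba} on the M\"obius function.
The weight $v(y)/y^2$ behind Lemma \ref{mert} is the one used by Rosser and Schoenfeld \cite{RS} and by Nicolas \cite{N}.

\end{document}
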